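\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}

\newcommand\kk{\Bbbk}
\newcommand\Z{\mathbb Z}
\newcommand\one{\mathbf 1}
\newcommand\A{\mathbf A}
\newcommand\hA{\widehat{\mathbf A}}
\newcommand\hH{\widehat H}
\newcommand\hZ{\widehat Z}
\newcommand\UU{\mathfrak U}
\newcommand\catR{\mathbf R}
\newcommand\catC{\mathbf C}
\newcommand\bi{{\boldsymbol i}}
\newcommand\bj{{\boldsymbol j}}
\newcommand\bk{{\boldsymbol k}}
\newcommand\ib{{\bar\imath}}
\newcommand\jb{{\bar\jmath}}
\newcommand\m{\mathfrak m}
\newcommand\capp{\mathord{\cap}}
\newcommand\cupp{\mathord{\cup}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator*\Res{Res}
\DeclareMathOperator\chr{char}

\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}
\newtheorem{theo}{Theorem}[section]
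\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Brauer, Kauffman and iquantum categorification]{Brauer categorification
in characteristic two\\ and Kauffman categorification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brundan, Savage and Webster identified locally finite module categories over the
affine Brauer category with nilpotent 2-representations of a 2-iquantum group,
assuming that the characteristic is not 2. We remove this assumption. In
characteristic 2 the 2-iquantum group is of split affine type $A_1$, and it is
obtained by reducing an integral form. We also prove the quantum version of the
theorem, for the affine Kauffman category with any parameter $q\neq\pm1$ and any
spectrum, in characteristic other than 2. As an application, the corresponding
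cyclotomic quotients, including the Birman--Murakami--Wenzl algebras, are
identified with graded iquantum cyclotomic quotients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The isomorphism of Brundan--Kleshchev and Rouquier \cite{BK,Rou} turns a
cyclotomic Hecke algebra into a cyclotomic quiver Hecke algebra. Its categorical
form \cite{HKM} converts actions of Heisenberg categories into nilpotent actions
of Kac--Moody 2-categories, and back. That theory covers the degenerate and the
quantum cases, and it places no restriction on the characteristic.

In types B, C and D, the two Heisenberg categories give way to the affine Brauer
category of Rui and Song \cite{RS} and the affine Kauffman category of Gao, Rui
and Song \cite{GRS1}. The Kac--Moody 2-categories give way to the
\emph{2-iquantum groups} of \cite{BSWW,BWW}. For the affine Brauer category, the
comparison was made for half-integral spectrum in characteristic 0 in \cite{GRS2},
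and in the integral type AIII case in \cite{GRSW}. The most general result is
that of Brundan, Savage and Webster \cite[Ths.~A--B]{BSW}: over an algebraically
closed field of characteristic other than 2, Brauer categorifications with
arbitrary spectrum are equivalent to even nilpotent iquantum categorifications.
As far as we know, neither characteristic 2 nor the Kauffman category has been
treated. We deal with both here.

\medskip

In characteristic 2, the involution $i\mapsto -i$ of the spectrum is trivial and
$i-1=i+1$. So the Satake diagram is a disjoint union of diagrams of split type
$A_1^{(1)}$, the type of the $q$-Onsager algebra. The 2-iquantum group of
\cite{BWW} is not defined in this situation, since its bubble relations involve
$\frac12$. We define it by reducing an integral form, and show that it still
satisfies the basis theorem. Our first theorem, together with \cite{BSW}, settles
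the comparison for the affine Brauer category in every characteristic.

\begin{alphatheorem}\label{A}
Suppose that $\chr\kk=2$, and let $\UU$ be the 2-iquantum group of
Definition~\ref{defU2}. There are mutually inverse constructions which turn
Brauer categorifications into nilpotent iquantum categorifications and back,
leaving the underlying category unchanged. The functor $B_i$ is the generalized
$i$-eigenspace of the Brauer dot $X$, and the iquantum dot on it is $X-i$.
\end{alphatheorem}

There is no parity condition in Theorem~\ref{A}: all iweights are allowed.

For the affine Kauffman category with skein parameter $z=q-q^{-1}$, the Satake
diagram has vertex set $\kk^\times$, an edge from $i$ to $q^2i$, and involution
$i\mapsto i^{-1}$. If $q$ is not a root of unity, its components are of the three
infinite types occurring in \cite{BSW}. Otherwise, they are pairs of cycles which
are interchanged, and single cycles which are reflected. The reflected cycles of
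even length, with two fixed vertices or two fixed edges, do not occur in
\cite{BSW}.

\begin{alphatheorem}\label{B}
Suppose that $\chr\kk\ne2$ and $q\in\kk^\times$ satisfies $q^2\neq1$, and let
$\UU$ be the 2-iquantum group of Definition~\ref{defUK}. There are mutually
inverse constructions which turn Kauffman categorifications into even nilpotent
iquantum categorifications and back, leaving the underlying category unchanged.
The functor $B_i$ is the generalized $i$-eigenspace of the Kauffman dot $X$, and
the iquantum dot on it is $\frac2z\,\frac{X-i}{X+i}$.
\end{alphatheorem}

Both theorems apply to locally finite Abelian categories and, more generally, to
locally finite Karoubian ones. They have the following consequence, which is
stated precisely as Theorem~\ref{cyc}.

\begin{alphatheorem}\label{C}
In the situation of either theorem, every non-zero cyclotomic quotient of the
affine Brauer or Kauffman category with scalar bubbles is identified with a graded
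cyclotomic quotient of $\UU$. In particular, the Birman--Murakami--Wenzl algebras
and their cyclotomic versions carry iquantum $\Z$-gradings whenever $q^2\ne1$ and
$\chr\kk\neq2$.
\end{alphatheorem}

The one case left out is the Kauffman category in characteristic 2.
Remark~\ref{fail} shows that the statement of Theorem~\ref{B} fails there for
every choice of local coordinate at $X=1$. We do not offer a substitute.

\medskip

Our strategy is that of \cite{BSW}: we map the affine category to a completion of
$\UU$, show that the image is dense, and extend actions by continuity. The
completion, the use of \emph{internal bubbles} to correct cups and caps, and the
leading term argument for the braid relation are taken from there. The
observation that the errors in the Reidemeister relations intertwine dots is from
\cite{GRS2}, and the bubble generating functions follow \cite{SW}. Two changes
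make the new cases manageable. First, we split the crossing into three components
after localizing, as is done for affine Hecke algebras with two components
\cite{GKV}. Then Reidemeister II only has to be checked modulo cups and caps, and
Reidemeister I for the Kauffman category becomes the residue theorem. Second, we
use different internal bubbles at fixed vertices. They are square roots in the
Kauffman case, and solutions of a differential equation in characteristic 2.

\medskip\noindent
\emph{Preliminaries.}
The field $\kk$ is algebraically closed. We treat two cases side by side, called
(B) and (K), with the following notation.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccccc}
&\chr\kk& I&\bar x& i^+& z& p(x,y)&\xi_i(x)\\\hline
\text{(B)}&2&\kk&x&i+1&0&\frac1{x-y}&x-i\\
\text{(K)}&\ne2&\kk^\times&x^{-1}&q^2i&q-q^{-1}\ne0&\frac{zy}{x-y}&
\frac2z\,\frac{x-i}{x+i}
\end{array}
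\]
We have $p(x,y)=p(\bar y,\bar x)$ and $p(x,y)+p(y,x)=-z$. Put
\begin{equation}\label{S}
S(x,y)\coloneqq1-p(x,y)\big(p(x,y)+z\big)=S(y,x)=S(\bar x,\bar y).
\end{equation}
This is $(x-y+1)^2/(x-y)^2$ in case (B), and $(x-q^2y)(x-q^{-2}y)/(x-y)^2$ in
case (K).

A \emph{variable at $i\in I$} is a formal variable $x$ near $i$, with coordinate
$\xi(x)\coloneqq\xi_i(x)$. Then $\bar x$ is a variable at $\ib$, and
$\xi(\bar x)=-\xi(x)$. A \emph{function} $f(x,y)$ is a family of power series, or
quotients of power series, in $\xi(x),\xi(y)$, one for each pair $(i,j)$ of
centres. We use the same convention for any number of variables.

Diagrams are read upwards, and a subscript on an endomorphism, as in $X_a$ or
$T_a$, gives its position from the left. For a morphism $\theta$, we write
$x_a\theta$ for $\theta X_a$ and $y_a\theta$ for $X_a\theta$. These operators
commute, so functions of them can be applied to $\theta$. Coefficients which are
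bubbles are placed in the rightmost region.

A \emph{shape} is a diagram without dots or closed components, in which no string
crosses itself and two strings cross at most once. We fix one shape for each
matching of a given set of boundary points, and a position for the dots on each
of its strings. A $\kk$-linear category is \emph{locally finite Karoubian} if it
is additive and idempotent complete with finite-dimensional morphism spaces. We
write $Z_V$ for the centre of $\End(V)$, which is local if $V$ is indecomposable.

\section{The affine Brauer and Kauffman categories}

\begin{defin}\label{defA}
Let $\A$ be the strict monoidal category generated by an object $B$ and morphisms
$X\colon B\to B$, $T^\pm\colon B^{\otimes2}\to B^{\otimes2}$,
$\capp\colon B^{\otimes2}\to\one$ and $\cupp\colon\one\to B^{\otimes2}$, subject to
the relations below. In case (B) it is $\kk$-linear and $t\coloneqq1$. In case (K)
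it is $\kk[t^{\pm1}]$-linear and $X$ is invertible. Put $e\coloneqq\cupp\capp$ and
$\tr(\theta)\coloneqq(1\otimes\capp)(\theta\otimes1)(1\otimes\cupp)$.
\begin{enumerate}
\item[(A1)] $(\capp\otimes1)(1\otimes\cupp)=1=(1\otimes\capp)(\cupp\otimes1)$ and
$\capp X_1=\capp\bar X_2$.
\item[(A2)] $T^+-T^-=z(1-e)$.
\item[(A3)] $(\capp\otimes1)(1\otimes T^\pm)=(1\otimes\capp)(T^\mp\otimes1)$.
\item[(A4)] In case (B), $X_1T-TX_2=TX_1-X_2T=1-e$, where $T\coloneqq T^+=T^-$.\\
In case (K), $X_1T^-=T^+X_2$ and $T^-X_1=X_2T^+$.
\item[(A5)] $\tr(T^\pm)=t^{\pm1}$. In case (K), also
$\capp\cupp=\delta\coloneqq1+(t-t^{-1})/z$.
\item[(A6)] $T^+T^-=T^-T^+=1$.
\item[(A7)] $T^+_1T^+_2T^+_1=T^+_2T^+_1T^+_2$.
\end{enumerate}
A \emph{Brauer} (resp.\ \emph{Kauffman}) \emph{categorification} is a locally
finite Karoubian category with a strict $\kk$-linear left action of $\A$ in case
(B) (resp.\ (K)).
\end{defin}

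In case (B), this is the category of \cite{RS,BSW}. In case (K), it is the category
of \cite{GRS1}, whose positive crossing is our $T^-$. We allow $t$ to act by a
non-scalar automorphism of the identity functor. The analogues of (A1) and (A3)
for cups follow from the zig-zag relations, and (A1), (A3), (A5) imply
\begin{equation}\label{kink}
T^\pm\cupp=t^{\mp1}\cupp,\qquad\capp T^\pm=t^{\mp1}\capp.
\end{equation}
Given (A1) and (A2), put $\sigma\coloneqq T^+-z=T^--ze$. In both cases, (A4) is
equivalent to
\begin{equation}\label{dots}
\begin{aligned}
(y_1-x_2)\sigma&=(x_1-x_2)p(x_1,x_2)\,1+(y_1-x_2)p(x_2,y_1)\,e,\\
(x_1-y_2)\sigma&=(x_1-x_2)p(x_1,x_2)\,1+(x_1-y_2)p(x_2,y_1)\,e.
\end{aligned}
\end{equation}
Let $Z\coloneqq\End_\A(\one)$. We write $b(f(u))\coloneqq\capp f(X_2)\cupp\in Z$
for a dotted bubble.

\begin{lem}\label{straight}
The algebra $Z$ is generated by $t^{\pm1}$ and the dotted bubbles. Any diagram with
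at most $d$ crossings is a right $Z$-linear combination of dotted shapes with at
most $d$ crossings.
\end{lem}

\begin{proof}
This is the usual straightening, and we only point out that it never divides by 2.
The space $\End_\A(B)$ is spanned by powers of $X$ with bubbles to their right. In
case (K), this is part of the basis theorem of \cite{GRS1}. In case (B), it follows
by induction on the number of dots: modulo diagrams with fewer dots, the dots
slide freely and one can use the relations of the Brauer category. So a bubble can
be moved across a string without creating crossings. Now induct on $d$. Modulo
diagrams with fewer crossings, dots slide along strings, crossings may be switched,
braid moves may be made, and diagrams containing a curl or a bigon vanish. These
moves reduce any diagram to zero or to a dotted shape times bubbles.
\end{proof}

For an object $V$ of a categorification, $b_V(f)\in Z_V$ denotes the value of $b(f)$
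on $V$. As $X$ is algebraic on $BV$, we may take $f$ to be a rational function of
$u$ and an indeterminate $v$, as in the next lemma. Part (K) of it is in
\cite{SW}, in another normalization.

\begin{lem}\label{grass}
The following hold in $Z_V\otimes\kk(v)$.
\begin{enumerate}
\item[(B)] $W_V(v)\coloneqq b_V\big(\frac1{v-u}\big)$ vanishes at $\infty$ and
satisfies $\frac{d}{dv}W_V=W_V^2$.
\item[(K)] $\Omega_V(v)\coloneqq t^{-1}-z-b_V(p(u,v))-p(v,\bar v)$ is regular at $0$
and $\infty$, and satisfies $\Omega_V(\infty)=t$ and
$\Omega_V(v)\Omega_V(\bar v)=S(v,\bar v)$.
\end{enumerate}
\end{lem}

\begin{proof}
(B) With $U_a\coloneqq(v-X_a)^{-1}$, (A4) gives $U_1T-TU_2=U_1(1-e)U_2$. Composing
with a cup and a cap and using \eqref{kink}, we get $0=-\frac d{dv}W_V-W_V^2$.

(K) With $U_a\coloneqq v/(v-X_a)$, (A2) and (A4) give
$T^-U_2-U_1T^+=-zU_1(1-e)U_2$. Let $\mu\coloneqq\capp U_2\cupp$,
$\tilde\mu\coloneqq\capp U_1\cupp$ and $g\coloneqq zv^2/(v^2-1)$. On a cup, we have
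$zU_1U_2=g(U_1+U_2-1)$. So composing with a cup and a cap gives
\[
t\mu-t^{-1}\tilde\mu+g(\mu+\tilde\mu-\delta)-z\mu\tilde\mu=0.
\]
Also $\mu(\bar v)=\delta-\tilde\mu(v)$, whence $\Omega_V(v)=t^{-1}-g+z\mu$ and
$\Omega_V(\bar v)=t+g-z\tilde\mu$. By the displayed identity, their product is
$1-g(t-t^{-1})-g^2+zg\delta=1-g(g-z)=S(v,\bar v)$. Finally, $\mu$ is regular at $0$
and $\infty$, with $\mu(\infty)=\delta$.
\end{proof}

\section{The 2-iquantum group}

Consider the quiver with vertex set $I$ and an arrow $i\to i^+$ for each $i$. Let
$n_{ij}$ be the number of arrows from $i$ to $j$, so that $n_{ij}=n_{\jb\ib}$. Call
$i$ \emph{fixed} if $i=\ib$, and choose a set $I_+$ of representatives for the
pairs $\{i,\ib\}$ which are not fixed. Put
\[
a_{ij}\coloneqq2\delta_{ij}-n_{ij}-n_{ji},\qquad
\varsigma_i\coloneqq\begin{cases}-1&i=\ib,\\n_{i\ib}&i\neq\ib,\end{cases}\qquad
Q_{ij}(u,v)\coloneqq(-1)^{\delta_{i\jb}}(u-v)^{n_{ij}}(v-u)^{n_{ji}}\ \ (i\ne j),
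\]
and $Q_{ii}\coloneqq0$. Note that $a_{ij}$ is even when $i$ and $j$ are both fixed.
Call $i$ and $j$ \emph{remote} if $a_{ij}=a_{\ib j}=0$. Primes will mark the
iquantum counterparts of earlier notation. For variables $x$ at $i$ and $y$ at $j$,
let
\[
p'(x,y)\coloneqq\frac{\delta_{ij}}{\xi(x)-\xi(y)},\qquad
S'(x,y)\coloneqq Q_{ij}(\xi(x),\xi(y))-p'(x,y)^2=S'(y,x)=S'(\bar x,\bar y).
\]
Let $P\coloneqq\bigoplus_i\Z\varpi_i$, $\alpha_j\coloneqq\sum_ia_{ij}\varpi_i$ and
$P^\imath\coloneqq P/\langle\varpi_i+\varpi_\ib\rangle$. If $\lambda\in P^\imath$ is
represented by $\sum_i\beta_i\varpi_i$, put $\lambda_i\coloneqq\beta_i-\beta_\ib$.
For fixed $i$, let $s_i(\lambda)\in\{0,1\}$ be the residue of $\beta_i$. Call
$\lambda$ \emph{even} if $\sum_i\beta_i$ is even. Let $\Lambda$ be $P^\imath$ in case
(B), and the set of even iweights in case (K).

\medskip

Suppose first that we are in case (K). Enlarge $P$ to
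$\widetilde P\coloneqq P\oplus\bigoplus_i\Z\gamma_i$, with the evident involution
and with the linearly independent simple roots $\alpha_i+\gamma_i$. Let
$\widetilde\UU$ be the 2-iquantum group attached to this realization of our quiver
in \cite[\S1]{BWW}. We recall all that we use about it.

Its objects are the elements of $\widetilde P^\imath$, and its 1-morphisms are
generated by $B_i\one_\lambda\colon\lambda\to\lambda-\alpha_i$. Its generating
2-morphisms are the dot $\Xi$ of degree 2, the crossings
$\psi\colon B_iB_j\to B_jB_i$ of degree $-a_{ij}$, the caps
$\varepsilon_i\colon B_\ib B_i\one_\lambda\to\one_\lambda$ and cups
$\eta_i\colon\one_\lambda\to B_\ib B_i\one_\lambda$ of degree
$1+\varsigma_i-\lambda_i$, and, for $i\neq\ib$, the coefficients of a polynomial
$F_i(u)$ of ``fake bubbles''. For fixed $i$, one puts $F_i(u)\coloneqq-\frac1{2u}$.
Define $\tr'$ and $b_i'$ in the same way as $\tr$ and $b$, using these cups and
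caps, and let
\[
w_{i,n}\coloneqq\varepsilon_i\Xi_2^n\eta_i,\qquad
W_i(u)\coloneqq\sum_{n\ge0}w_{i,n}u^{-n-1},\qquad\Omega_i(u)\coloneqq W_i(u)+F_i(u).
\]
There are scalars $\zeta_i(\lambda)$, with $\zeta_i(\lambda)/\zeta_i(0)$ a character
taking values $\pm1$, such that
\begin{equation}\label{zeta}
\begin{gathered}
\zeta_i(\lambda)=-\tfrac12(-1)^{s_i(\lambda)}\ \ (i=\ib),\qquad
\zeta_i(\lambda)\zeta_\ib(\lambda)=-(-1)^{\lambda_i}2^{\varsigma_i+\varsigma_\ib}
\ \ (i\ne\ib),\\
\zeta_i(\lambda-\alpha_j)=(-1)^{n_{ji}+n_{\jb i}}\zeta_i(\lambda).
\end{gathered}
\end{equation}
The relations have the following form.
\begin{enumerate}
\item[(U1)] The zig-zag relations hold, dots cross cups and caps with a sign $-1$,
and the pitchfork relation
$(\varepsilon\otimes1)(1\otimes\psi)=(1\otimes\varepsilon)(\psi\otimes1)$ and its
analogue for cups hold.
\item[(U2)] On $B_iB_j$, we have
$\Xi_1\psi-\psi\Xi_2=\psi\Xi_1-\Xi_2\psi=\delta_{ij}1-\delta_{i\jb}\eta_i\varepsilon_j$.
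\item[(U3)] On $B_i$, the curl $\tr'(\psi)$ is $F_\ib(-\Xi)$ if $i\ne\ib$, and $0$ if
$i=\ib$.
\item[(U4)] On $B_iB_j$, we have $\psi^2=Q_{ij}(\Xi_1,\Xi_2)$, plus a term factoring
through $\one_\lambda$ if $i=\jb\ne j$.
\item[(U5)] $\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2$ is a certain sum of diagrams
without crossings. It is zero if one of the three colours is remote from the other
two.
\item[(U6)] $\Omega_i(u)=\zeta_i(\lambda)u^{\varsigma_i-\lambda_i}N_i(u)$ for a power
series $N_i(u)=1+O(u^{-1})$ with $N_i(u)N_\ib(-u)=1$. Moving $N_i(u)$ from the right
to the left of a $j$-string multiplies it by
$(1-\Xi/u)^{a_{ij}}(1+\Xi/u)^{-a_{i\jb}}$ (we follow the exponents in \cite{BSW}).
\end{enumerate}
From now on, a dot on an $i$-string defines a variable $x$ at $i$ by $\Xi=\xi(x)$. If
$G$ is an expression in bubbles, $G^y$ denotes $G$ placed to the left of a string
with variable $y$, rewritten in terms of $y$ and the bubbles to the right. Write
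$\Omega'(x)\coloneqq\Omega_i(\xi(x))$ for $x$ at $i$. By \eqref{zeta}, (U6) says that
\begin{equation}\label{Ubub}
\Omega'(x)\Omega'(\bar x)=S'(x,\bar x),\qquad
\Omega'^{\,y}(x)=\Omega'(x)\,\frac{S'(x,\bar y)}{S'(x,y)}.
\end{equation}
In particular, $(G^y)^{\bar y}=G$.

As in \cite{BSW}, we want the object set to be $P^\imath$. Let $K$ be the kernel of
$\widetilde P^\imath\to P^\imath$. For $\gamma\in K$, the sign
$c_i\coloneqq\zeta_i(\gamma)/\zeta_i(0)$ equals $c_\ib$, and it is $1$ for fixed $i$,
by \eqref{zeta}. Translate all objects by $\gamma$, and multiply $\varepsilon_i$,
$\eta_\ib$, $F_i$ and $F_\ib$ by $c_i$ for each $i\in I_+$. This preserves the $N_i$
and rescales all terms of each relation equally. So $K$ acts on $\widetilde\UU$ by
strict automorphisms, freely on objects.

\begin{defin}\label{defUK}
In case (K), let $\UU\coloneqq\widetilde\UU/K$. It has object set $P^\imath$ and the
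same 2-morphism spaces as $\widetilde\UU$. We compute in $\widetilde\UU$, and regard
$K$-invariant formulae as 2-morphisms of $\UU$.
\end{defin}

\begin{defin}\label{defU2}
In case (B), let $\UU$ be the graded $\kk$-linear 2-category with object set
$P^\imath=P/2P$, generating 1-morphisms $B_i\one_\lambda\colon\lambda\to\lambda$, and
generating 2-morphisms $\Xi,\psi,\varepsilon_i,\eta_i$ of the degrees above. Its
relations are (U1)--(U4), with (U5) and (U6) replaced by the following.
\begin{enumerate}
\item[(U5$'$)] On $B_iB_jB_k$, the difference $\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2$ is
\[
\begin{cases}
\Xi_1+\Xi_3&\text{if }i=k=j+1,\\
\big(\xi(x_1)+\xi(y_3)\big)(1\otimes\eta_j)(\varepsilon_j\otimes1)&\text{if }i=j=k+1,\\
\big(\xi(x_3)+\xi(y_1)\big)(\eta_j\otimes1)(1\otimes\varepsilon_j)&\text{if }j=k=i+1,\\
0&\text{otherwise.}
\end{cases}
\]
\item[(U6$'$)] $w_{i,0}=s_i(\lambda)$, $w_{i,2n}=w_{i,n}^2$, and bubbles move freely
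across strings.
\end{enumerate}
\end{defin}

For words $\bi,\bj$ in $I$, put
$H_\lambda(\bj,\bi)\coloneqq\Hom_\UU(B_\bj\one_\lambda,B_\bi\one_\lambda)$ and
$Z_\lambda\coloneqq\End_\UU(\one_\lambda)$.

\begin{theo}[Non-degeneracy]\label{nondeg}
The space $H_\lambda(\bj,\bi)$ is a free right $Z_\lambda$-module on the dotted shapes
compatible with $\bi$ and $\bj$. In case (K), the commutative algebra $Z_\lambda$ is
generated by the coefficients of the $N_i(u)$, subject only to $N_i(u)N_\ib(-u)=1$.
In case (B), it is the polynomial algebra on the $w_{i,n}$ with $n$ odd.
\end{theo}

\begin{proof}
Case (K) is \cite[Th.~5.10]{BWW}. For case (B), consider the 2-category
$\widetilde\UU$ of \cite{BWW} over $\mathbb C$ for the same quiver. Since
$F_i=-\frac1{2u}$, the fake bubble terms in its curl, quadratic and braid relations
vanish. So (U1)--(U5) have integer coefficients, and (U5) reduces to (U5$'$) modulo 2.
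With $w(u)\coloneqq uW_i(u)$, we have $N_i=(-1)^{s_i(\lambda)}(1-2w)$. Hence, (U6) is
equivalent to
\[
w_{i,0}=s_i(\lambda),\qquad w_{i,2n}=\sum_{a+c=2n}(-1)^aw_{i,a}w_{i,c},\qquad
w^{y}=\rho w+\tfrac12(1-\rho),
\]
where $\rho\coloneqq\big(\frac{u-\xi(y)}{u+\xi(y)}\big)^{a_{ij}}$. As $a_{ij}$ is even,
$\rho\equiv1\pmod4$. So these relations are integral too, and they reduce to (U6$'$).
Let $\widetilde\UU_\Z$ be the $\Z$-linear 2-category with this presentation. The
second relation expresses $(1-2s_i(\lambda))w_{i,2n}$ in terms of bubbles of lower
degree. By the argument of Lemma~\ref{straight}, the dotted shapes times monomials in
the odd bubbles span $\widetilde\UU_\Z$. They are independent over $\mathbb C$ by
\cite[Th.~5.10]{BWW}, so they form a $\Z$-basis. The relations depend on $\lambda$
only through the $s_i(\lambda)$, so the 2-morphism spaces of $\UU$ are obtained from
those of $\widetilde\UU_\Z$ by base change.
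\end{proof}

The argument of Lemma~\ref{straight} also shows that a diagram in $\UU$ with at most
$d$ crossings is a combination of dotted shapes with at most $d$ crossings.

An \emph{iquantum categorification} is a 2-representation
$\catR=\bigoplus_\lambda\catR_\lambda$ of $\UU$ on locally finite Karoubian
categories, such that each object $V$ has $B_iV\ne0$ for only finitely many $i$. It
is \emph{nilpotent} if $\Xi$ is nilpotent on every $B_iV$, and \emph{even} if
$\catR_\lambda=0$ unless $\lambda$ is even.

\section{Completions}

We adapt the completion in \cite[\S6]{BSW}. For a finite set $F\subset I$ and
$d\in\Z$, consider the subspace of $H_\lambda(\bj,\bi)$ spanned by the elements of
degree at least $d$ and the right multiples of the bubbles of positive degree with
colours outside $F$. These subspaces have finite codimension. We take them as a base
of neighbourhoods of $0$, and denote the completions by $\hH_\lambda(\bj,\bi)$ and
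$\hZ_\lambda$. The algebra $\hZ_\lambda$ is an inverse limit of finite-dimensional
local algebras. By Theorem~\ref{nondeg},
\begin{equation}\label{basis}
\hH_\lambda(\bj,\bi)=\bigoplus_D\hZ_\lambda[[\xi_{(1)},\dots,\xi_{(l)}]]\,D,
\end{equation}
summing over the compatible shapes $D$, with one variable for each of the $l$
strings. Both compositions extend continuously, because degrees are bounded below and
bubbles commute with strings of remote colours.

\begin{lem}\label{conv}
Fix $\lambda,\bi,\bj,n$ and a neighbourhood of $0$ in $H_\lambda(\bj,\bi)$. It contains
$H_\lambda(\bk,\bi)\circ H_\lambda(\bj,\bk)$ for all but finitely many $\bk\in I^n$.
\end{lem}

\begin{proof}
The argument is the one in \cite[\S6]{BSW}. Enlarge the set $F$ defining the
neighbourhood so that it is bar-stable and contains the letters of $\bi$ and $\bj$.
Arrange also that it contains all $i$ with $s_i(\lambda)\ne0$ in case (B), and all $i$
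with $\varsigma_i\neq0$ or $\lambda_i\ne0$ in case (K). Then each $w_{i,r}$ with
$i\notin F$ is zero or of positive degree. For all but finitely many $\bk$, some letter
of $\bk$ is at distance greater than $n$ from $F$ in the quiver. Then there is
$1\le r\le n$ such that no letter is at distance exactly $r$. In a composite of two
dotted shapes, the strings whose colours are at distance greater than $r$ form a
non-empty closed diagram, with colours remote from all the others. This diagram can be
pulled into the rightmost region. There it straightens to a combination of products of
bubbles, each having a factor $w_{i,r'}$ with $i\notin F$.
\end{proof}

So there is a strict monoidal category $\hA$ with objects $B^{\otimes n}$, where $B$
stands for $\bigoplus_iB_i$, and
\[
\Hom_{\hA}(B^{\otimes n},B^{\otimes m})\coloneqq
\prod_{\lambda\in\Lambda}\ \prod_{\bi\in I^m,\,\bj\in I^n}\hH_\lambda(\bj,\bi).
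\]
Composition is matrix multiplication. Composition and tensor product are continuous
for the product topology. Let
$\hZ\coloneqq\End_{\hA}(\one)=\prod_{\lambda\in\Lambda}\hZ_\lambda$. An action of $\hA$
is \emph{continuous} if each evaluation map $\theta\mapsto\theta_V$ has open kernel.

\begin{lem}\label{cont}
Continuous actions of $\hA$ on locally finite Karoubian categories are the same as
nilpotent iquantum categorifications with $\catR_\lambda=0$ for $\lambda\notin\Lambda$.
\end{lem}

\begin{proof}
Take such a categorification and $V\in\catR_\lambda$. Only finitely many $w_{i,n}$ are
non-zero on $V$. In case (B), those with $n>0$ are nilpotent, as $w_{i,2n}=w_{i,n}^2$.
In case (K), each $N_i$ acts as a polynomial in $u^{-1}$, which is $1$ for almost all
$i$. It is a unit in $Z_V[u^{-1}]$ by (U6), so its non-constant coefficients are
nilpotent. Since the dots are nilpotent too, Theorem~\ref{nondeg} shows that evaluation
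on $V$ kills a neighbourhood of $0$ in $H_\lambda(\bj,\bi)$. Only finitely many words
$\bi$ of each length have $B_\bi V\ne0$, so we get a continuous action of $\hA$.
Conversely, in a continuous action, the identity morphisms of the $\one_\lambda$ and
the $B_i$ give decompositions of $\catR$ and $B$ which are finite on each object. The
dots are nilpotent since $\Xi^n\to0$.
\end{proof}

Next we localize. The ring $\mathcal P$ of power series over $\kk$ in the boundary dots
acts on $\hH=\hH_\lambda(\bj,\bi)$. Each compatible shape $D$ defines a prime ideal
$J_D$ of $\mathcal P$. It is generated by the differences of the dots at the two ends of
each through string, and the sums of the dots at the two ends of each cup and cap. These
primes are pairwise incomparable, also in characteristic 2. The filtration of $\hH$ by
the number of crossings is $\mathcal P$-stable. In the associated graded module, the
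summand of \eqref{basis} indexed by $D$ is a torsion-free $\mathcal P/J_D$-module. So,
inverting the elements of $\mathcal P$ which lie in no $J_D$, we obtain an embedding
\begin{equation}\label{loc}
\hH\hookrightarrow\bigoplus_DH_D,
\end{equation}
where $H_D$ is a vector space over the fraction field of $\mathcal P/J_D$. Indeed, the
$J_D$ become distinct maximal ideals, so the filtration splits. We call the image of
$\theta$ in $H_D$ its \emph{$D$-component}. Two facts are immediate.
\begin{enumerate}
\item[(L1)] If $\theta$ is killed by an element of $\mathcal P\setminus J_D$, its
$D$-component is zero.
\item[(L2)] If $D$ has the maximal number of crossings, the $D$-component of $\theta$ is
zero if and only if the coefficient of $D$ in \eqref{basis} is zero.
\end{enumerate}
Let $e'\coloneqq\sum_{j,l}\eta_l\varepsilon_j$, and let $\phi$ be the crossing component
of $\psi$. Relation (U2) determines the other two components:
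\begin{equation}\label{psi}
\psi=\phi+p'(x_1,x_2)\,1+p'(x_2,y_1)\,e'.
\end{equation}

\section{Internal bubbles}

We first assemble the iquantum bubbles into a single generating function. In case (B),
let
\[
W(v)\coloneqq\sum_iW_i(v-i).
\]
In case (K), for $\lambda$ represented by $\sum_i\beta_i\varpi_i$, let
\begin{equation}\label{Omega}
\Omega(v)\coloneqq\chi_\lambda(v)\prod_iN_i(\xi_i(v)),\qquad
\chi_\lambda(v)\coloneqq\frac{q^{-1}-qv^2}{v^2-1}\prod_i\Big(\frac{iv-1}{v-i}\Big)^{\beta_i}.
\end{equation}
The function $\chi_\lambda$ depends only on $\lambda$, and has order
$\varsigma_i-\lambda_i$ at $v=i$. Over any finite-dimensional quotient of $\hZ$ by an open
ideal, $W$ and $\Omega$ are rational functions of $v$. Identities involving them are
always checked in such quotients.

\begin{lem}\label{chars}
Let $A$ be a finite-dimensional local commutative algebra with maximal ideal $\m$. Taking
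the image of $W$ or $\Omega$ gives a bijection from the continuous homomorphisms
$\omega\colon\hZ\to A$ to the following sets.
\begin{enumerate}
\item[(B)] The $W\in A\otimes\kk(v)$ which vanish at $\infty$ and satisfy
$\frac d{dv}W=W^2$.
\item[(K)] The $\Omega\in A\otimes\kk(v)$ which are regular at $0$ and $\infty$ and satisfy
$\Omega(v)\Omega(\bar v)=S(v,\bar v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Giving $\omega$ amounts to giving $\lambda\in\Lambda$ and images in $\m$ for the bubbles of
positive degree, almost all zero, subject to the relations of $Z_\lambda$.

(B) Write $W=\sum_iW_i(v-i)$ in partial fractions. The differential equation holds if and
only if it holds for each $W_i$, that is, $w_{i,2n}=w_{i,n}^2$ for all $n\ge0$. These
equations force $w_{i,0}\in\{0,1\}$, which determines $\lambda$, and $w_{i,n}\in\m$ for
$n>0$.

(K) First let $A=\kk$. The function $\chi_0$ is a solution. The rational functions $g$ with
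$g(v)g(\bar v)=1$ and no zero or pole at $0$ or $\infty$ are the products
$\prod_i\big(\frac{iv-1}{v-i}\big)^{\beta_i}$; note that the factor for $i=-1$ is $-1$. Two
iweights give the same product if and only if they are equal or differ by $\varpi_1$. So the
solutions are the $\chi_\lambda$ for even $\lambda$, without repetition.

In general, there is therefore a unique even $\lambda$ with
$\Omega/\chi_\lambda\equiv1\pmod\m$. By partial fractions, the functions in $\kk(v)$ which are
regular at $0$ and $\infty$ form the space $\kk\oplus\bigoplus_i\xi_i^{-1}\kk[\xi_i^{-1}]$.
Working successively modulo the powers of $\m$, we find a unique factorization
$\Omega/\chi_\lambda=c\prod_iN_i(\xi_i(v))$ with $c\in1+\m$ and $N_i\in1+u^{-1}\m[u^{-1}]$,
almost all equal to $1$. By uniqueness, the functional equation holds if and only if
$N_i(u)N_\ib(-u)=1$ for all $i$ and $c^2=1$. The last condition means that $c=1$.
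\end{proof}

Now we compare the local data on the two sides. Put
\[
\kappa(x,y)\coloneqq S(x,y)/S'(x,y),\qquad\nu(x)\coloneqq(p/p')(x,x).
\]
For $x$ at $i$ and $y$ at $j$, the function $\xi(x)-\xi(y)$ is a unit times $x-y+i-j$ in case
(B), and a unit times $jx-iy$ in case (K). Hence, $\kappa$ is an invertible power series. We
have $\nu=1$ in case (B), and $\nu(x)=zx\frac{d\xi}{dx}=4ix/(x+i)^2$ in case (K). In both cases,
\begin{equation}\label{kappa}
\kappa(x,y)=\kappa(y,x)=\kappa(\bar x,\bar y),\qquad\kappa(x,x)=\nu(x)^2,\qquad
\nu(\bar x)=\nu(x),\qquad\nu(i)=1.
\end{equation}
Let $\Gamma(x)\coloneqq1$ in case (B), and
\[
\Gamma(x)\coloneqq\frac{\Omega(x)}{\nu(x)\Omega'(x)}\qquad\text{in case (K).}
\]
By \eqref{Omega} and (U6), this is a unit of $\hZ_\lambda[[\xi(x)]]$.

\begin{lem}\label{slide}
In case (K), we have $\Omega^y(v)=\Omega(v)S(v,\bar y)/S(v,y)$, and
\[
\Gamma^y(x)=\Gamma(x)\frac{\kappa(x,\bar y)}{\kappa(x,y)},\qquad
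\Gamma(x)\Gamma^x(\bar x)=1,\qquad\Gamma(i)=1\text{ for fixed }i.
\]
\end{lem}

\begin{proof}
Let $y$ be a variable at $j$, and work over a finite-dimensional quotient of
$\hZ_\lambda[[\xi(y)]]$. Both sides of the first identity satisfy the conditions of
Lemma~\ref{chars}(K). Their ratio is regular at $0$ and $\infty$. It is regular at each
$i\in I$ by \eqref{Ubub}, because $\Gamma$ and $\kappa$ are units. So it is a constant with
square $1$. Now $S(\infty,y)=1$, and $\chi_\lambda(\infty)=-q\prod_ii^{\beta_i}$ is unchanged by
subtracting $\alpha_j$ from $\lambda$. So the constant is $1$ modulo the maximal ideal, and
hence is $1$.

The second identity follows using \eqref{Ubub}. The two functional equations give
$\Gamma(x)\Gamma(\bar x)=\kappa(x,\bar x)/\nu(x)^2$, and the third identity follows using
\eqref{kappa}. For $i=\pm1$, we also get $\Gamma(i)^2=1$. Since $\lambda$ is even, the value of
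$(v^2-1)\chi_\lambda(v)$ at $v=i$ is $-(-1)^{s_i(\lambda)}z$. To first order,
$v^2-1=2z\xi_i(v)$. So $\chi_\lambda$ has leading term $\zeta_i(\lambda)\xi_i^{-1}$. Thus
$\Gamma(i)$ is $1$ modulo the maximal ideal, and hence is $1$.
\end{proof}

The \emph{internal bubble} $\Delta(x)$, for $x$ at $i$, is defined as follows. In case (B), let
\begin{equation}\label{DeltaB}
\Delta(x)\coloneqq1+\xi(x)M(x),\qquad\text{where }M(x)\coloneqq\sum_{j\ne i}W_j(x-j)
\in\hZ_\lambda[[\xi(x)]].
\end{equation}
Since $\frac d{dx}M=M^2$, we have
\begin{equation}\label{ode}
\tfrac d{dx}\Delta=M\Delta.
\end{equation}
In case (K), let
\begin{equation}\label{DeltaK}
\Delta(x)\coloneqq\begin{cases}
\zeta_i(\lambda)^{-1}&\text{if }i\in I_+,\\
\Gamma(x)\,\zeta_\ib(\lambda-\alpha_i)^{-1}&\text{if }\ib\in I_+,\\
\sqrt{\Gamma(x)}&\text{if }i=\ib,
\end{cases}
\end{equation}
taking the square root with value $1$ at $i$. In both cases, put
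$\nabla(x)\coloneqq1/\Delta^x(\bar x)$.

\begin{lem}\label{gauge}
We have $\Delta(x)\nabla(x)=\Gamma(x)$. There are invertible power series $d(x,y)$ and $h(x,y)$
with coefficients in $\kk$, independent of $\lambda$, such that
\begin{gather}
\Delta^y(x)=d(x,y)\Delta(x),\qquad d(x,y)d(x,\bar y)=1,\label{d}\\
h(\bar x,y)=d(x,y)h(y,x),\qquad h(x,y)h(y,x)=\kappa(x,y),\qquad h(x,x)=\nu(x).\label{h}
\end{gather}
\end{lem}

\begin{proof}
Let $x$ and $y$ be variables at $i$ and $j$. In case (B), bubbles are central, so $d=1$ and
$\Delta\nabla=1$. Take $h$ to be $x+y+1$ if $j=i$, to be $1/(x+y)$ if $j=i+1$, and to be
$(x+y+1)/(x+y)$ otherwise.

Consider case (K). The identity $\Delta\nabla=\Gamma$ holds by definition if $\ib\in I_+$. In the
other two cases, it follows from $\Gamma(x)\Gamma^x(\bar x)=1$. By \eqref{zeta} and
Lemma~\ref{slide}, the first identity in \eqref{d} holds with $d$ equal to
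\[
(-1)^{n_{ji}+n_{\jb i}},\qquad(-1)^{n_{j\ib}+n_{\jb\ib}}\frac{\kappa(x,\bar y)}{\kappa(x,y)},\qquad
\sqrt{\frac{\kappa(x,\bar y)}{\kappa(x,y)}}
\]
in the three cases of \eqref{DeltaK}. The square root has constant term $1$. The second identity
in \eqref{d} is now clear. Write $d_{ij}$ and $\kappa_{ij}$ for the constant terms. Then
$\kappa_{ii}=1$, and $d_{ij}=1$ whenever $i$ or $j$ is fixed. Sliding the identity
$\Delta\nabla=\Gamma$ across a string gives
\begin{equation}\label{dk}
d(x,y)/d(\bar x,y)=\kappa(\bar x,y)/\kappa(x,y).
\end{equation}
Let $m(x,y)\coloneqq\kappa(x,y)d(x,y)/d(y,x)$. By \eqref{kappa}, \eqref{d} and \eqref{dk}, the
function $m$ satisfies the squares of the three equations \eqref{h}. A square root of $m$ is
determined by its constant terms. So it suffices to choose $h_{ij}\in\kk$ with $h_{ij}^2=m_{ij}$
which satisfy the constant terms of \eqref{h}.

The set of triples $(i,j,c)$ with $c^2=m_{ij}$ carries two involutions
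\[
r_1(i,j,c)\coloneqq(j,i,\kappa_{ij}/c),\qquad r_2(i,j,c)\coloneqq(\ib,j,d_{ij}\kappa_{ij}/c).
\]
We have $r_2r_1(j,i,c)=(\ib,j,d_{ij}c)$, and $d_{ij}d_{j\ib}d_{\ib\jb}d_{\jb i}=1$ by \eqref{d} and
\eqref{dk}. So $(r_2r_1)^4=1$, and the dihedral group of order 8 acts. We need an equivariant
section of the projection to $I\times I$ with $h_{ii}=1$. Over a free orbit, any choice extends.
The other orbits are of three kinds.
\begin{itemize}
\item The orbit of $(i,i)$ with $i\ne\ib$. The stabilizer is $\langle r_1\rangle$, which fixes
$(i,i,1)$. Also $(r_2r_1)^2(i,i,1)=(\ib,\ib,1)$.
\item The orbit of $(i,j)$ with $i$ fixed and $j$ not fixed. The stabilizer is
$\langle r_2\rangle$. It fixes $(i,j,c)$, since $c^2=\kappa_{ij}$ and $d_{ij}=1$.
\item The orbit of $(i,j)$ with $i$ and $j$ both fixed. Here $r_1$ and $r_2$ both preserve $c$,
and we may take $c=1$ if $i=j$.
\end{itemize}
So the section exists.
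\end{proof}

\section{Iquantum to Brauer and Kauffman}

\begin{theo}\label{functor}
There is a strict $\kk$-linear monoidal functor $\Psi\colon\A\to\hA$ with $B\mapsto B$ and
\[
X\mapsto x,\qquad\capp\mapsto\sum_i\Delta(x_2)\varepsilon_i,\qquad
\cupp\mapsto\sum_i\nabla(y_2)\eta_i,\qquad T^+\mapsto\sigma+z,\qquad T^-\mapsto\sigma+ze,
\]
and with $t\mapsto\Omega(\infty)$ in case (K). Here $e$ denotes the image of $\cupp\capp$, and
\begin{equation}\label{sigma}
\sigma\coloneqq h(x_1,x_2)\,\phi+p(x_1,x_2)\,1+p(x_2,y_1)\,e.
\end{equation}
\end{theo}

The proof occupies the rest of the section. We omit $\Psi$ from the notation. In case (K),
$\Omega(\infty)$ is invertible because $\Omega(0)\Omega(\infty)=1$, and it commutes with strings by
Lemma~\ref{slide}.

\begin{lem}
The element $\sigma$ of the localization \eqref{loc} belongs to $\hA$.
\end{lem}

\begin{proof}
By \eqref{psi},
\begin{equation}\label{sigma2}
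\sigma=h(x_1,x_2)\psi+(p-hp')(x_1,x_2)\,1+
\big(p(x_2,y_1)\nabla(\bar y_1)\Delta(x_2)-p'(x_2,y_1)h(\bar x_2,x_2)\big)e'.
\end{equation}
The coefficient of $1$ has no pole, since $h(x,x)=\nu(x)$. The coefficient of $e'$ has at worst a
simple pole along $x_2=y_1$. This pole is absent if $\nu(x)\nabla(\bar x)\Delta(x)=h(\bar x,x)$. By
\eqref{d} and \eqref{h}, both sides equal $\nu(x)d(x,x)$.
\end{proof}

In case (K), all of these formulae are $K$-invariant. Indeed, by \eqref{DeltaK}, the sign picked up
by $\Delta$ or $\nabla$ cancels the sign picked up by $\varepsilon_i$ or $\eta_i$. The term
$p'(x_2,y_1)e'$ only involves the invariant composites $\eta_\jb\varepsilon_j$.

\begin{lem}
The relations \textup{(A1)--(A4)} hold.
\end{lem}

\begin{proof}
The two zig-zags equal $\nabla(x)\Delta^x(\bar x)$ and $\nabla^x(\bar x)\Delta(x)$, which are both $1$.
The rest of (A1) follows from $\xi(\bar x)=-\xi(x)$, and (A2) holds by definition. Since $\phi$ is
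killed by $y_1-x_2$ and $x_1-y_2$, \eqref{sigma} implies \eqref{dots}, hence (A4).

Given the zig-zag relations, (A3) is equivalent to
$(\capp\otimes1)(1\otimes\sigma)=(1\otimes\capp)(\sigma\otimes1)$. We compare the three components
\eqref{loc} of the two sides. Each side has three bottom variables and one top variable $y_1$.
\begin{itemize}
\item The coefficients of $\capp\otimes1$ are $p(x_2,x_3)$ and $p(x_2,y_1)$. They agree, as $y_1=x_3$ on
this component.
\item The coefficients of $1\otimes\capp$ are $p(x_3,\bar x_1)$ and $p(x_1,x_2)$. They agree, as
$x_2=\bar x_3$ on this component.
\item By (U1), $(\varepsilon\otimes1)(1\otimes\phi)=(1\otimes\varepsilon)(\phi\otimes1)$. The
coefficients of this element are $d(x_3,x_2)\Delta(x_3)h(x_2,x_3)$ and $\Delta(x_3)h(\bar x_3,x_2)$.
They agree by \eqref{h}.\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{bubbles}
In case (B), $b\big(\frac1{v-u}\big)=W(v)$. In case (K), $b(1)=\delta$ and
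\begin{equation}\label{ML}
b(p(u,v))=t^{-1}-z-\Omega(v)-p(v,\bar v).
\end{equation}
\end{lem}

\begin{proof}
We have $b(f)=\sum_jb'_j(\Gamma f)$, so case (B) is clear. In case (K), put
$G(u)\coloneqq\Omega(u)+p(u,\bar u)$. We claim that
\[
b'_j(\Gamma f)=\Res_{u=j}f(u)G(u)\frac{du}{zu}.
\]
The left side is the residue of $\Gamma f\,W_j\,d\xi=\Gamma f(\Omega'-F_j)\,d\xi$, and
$\Gamma\Omega'\,d\xi=\Omega\,du/zu$. If $j$ is not fixed, then $F_j$ and $p(u,\bar u)=z/(u^2-1)$ are
regular at $j$. If $j$ is fixed, then $\Gamma(j)=1$, and the remaining terms contribute $f(j)/2$ to
each side. This proves the claim.

Now $G(0)=t^{-1}-z$ and $G(\infty)=t$. For $f=1$, the residue theorem gives
$b(1)=(G(\infty)-G(0))/z=\delta$. For $f=p(u,v)$, the form is $G(u)\,v\,du/u(u-v)$. Its other residues
are $G(v)$ at $v$, $-G(0)$ at $0$, and $0$ at $\infty$. So $b(f)=G(0)-G(v)$.
\end{proof}

\begin{lem}
The Reidemeister I relations \textup{(A5)} hold.
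\end{lem}

\begin{proof}
By Lemma~\ref{bubbles}, it suffices to show that $\tr(\sigma)=t^{-1}-z$. Let the external string have
colour $i$ and variable $x$, and let $u$ be the variable on the right side of the closed loop. We work
over a finite-dimensional quotient $A$ of $\hZ_\lambda$. The two internal bubbles on the loop multiply to
$\Gamma(u)$, so $\tr(\theta)=\tr'(\Gamma(\bar x_2)\theta)$, the coefficients of $\Gamma$ lying in the
outer region. For any power series $G$ at $(i,i)$ over $A$, (U2) gives
\begin{equation}\label{curl0}
\tr'\big((\xi(x_1)-\xi(x_2))G(x_1,x_2)\psi\big)=b'_\ib\big(G(x,\bar u)\big)-\delta_{i\ib}G(x,\bar x).
\end{equation}

In case (B), we have $\Gamma=1$, and we take the trace of \eqref{sigma2} term by term. The first term
contributes $s_i(\lambda)+1$, by (U3) and \eqref{curl0}. The coefficient $p-hp'$ is $1$ at $(i,i)$, and is
$1/(x_1+x_2)$ at $(i,j)$ for $j\ne i$. So the second term contributes $s_i(\lambda)+M(x)$. At the relevant
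colours, the coefficient of $e'$ is
\[
\frac{\Delta(x_2)/\Delta(y_1)-1}{x_2-y_1}.
\]
Taking the trace sets $x_2=y_1=x$, so the third term contributes $\Delta^{-1}\frac{d}{dx}\Delta$, which is
$M(x)$ by \eqref{ode}. The total is $1$, as required.

In case (K), we compute in $A((\xi(x)))$. Since only finitely many $w_{j,n}$ are non-zero in $A$, each
$b'_j$ extends linearly to $A((\xi(x)))[[\xi(u)]]$, and we expand all denominators in this ring. We claim
that
\begin{equation}\label{curl}
\tr'\big(G(x_1,x_2)\psi\big)=G(x,x)\Omega'(\bar x)+b'_\ib\big(G(x,\bar u)p'(x,\bar u)\big)
+G(x,\bar x)p'(\bar x,x).
\end{equation}
For $G=1$, this is (U3): we have $b'_\ib(p'(x,\bar u))=-W_\ib(-\xi(x))$, and $p'(\bar x,x)$ is $-F_i(-\xi(x))$
if $i$ is fixed and $0$ otherwise. For multiples of $\xi(x_1)-\xi(x_2)$, it is \eqref{curl0}. Both sides are
linear over power series in $x_1$, so the claim follows.

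Apply \eqref{curl} with $G=h(x_1,x_2)\Gamma(\bar x_2)$, and abbreviate
\[
C_1\coloneqq b'_\ib\big(\Gamma(u)h(x,\bar u)p'(x,\bar u)\big),\qquad
C_2\coloneqq\Gamma(x)h(x,\bar x)p'(\bar x,x).
\]
The three terms of \eqref{sigma2} have traces
\[
\nu(x)\Gamma(\bar x)\Omega'(\bar x)+C_1+C_2,\qquad b(p(x,\bar u))-C_1,\qquad p(\bar x,x)-C_2.
\]
For the third, we used the zig-zag relations after clearing the denominator. This is legitimate as
$x-\bar x$ is not a zero divisor. The sum is $\Omega(\bar x)+b(p(u,\bar x))+p(\bar x,x)$, which is $t^{-1}-z$
by \eqref{ML}.
\end{proof}

\begin{lem}
The Reidemeister II relations \textup{(A6)} hold.
\end{lem}

\begin{proof}
By \eqref{kink}, $e$ commutes with $T^+$, so $T^+T^-=T^-T^+$. Put $\Theta\coloneqq T^+T^--1$. It commutes with
$X_1$. In case (K), this is because $T^+T^-X_1=T^+X_2T^+=X_1T^-T^+$. In case (B), it is because
$T^2X_1-X_1T^2=eT-Te=0$.

Let $E$ be the ideal of $\End_{\hA}(B^{\otimes2})$ consisting of the multiples of $e'$ by functions. The quotient
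by $E$ is free on $1$ and $\psi$ over the functions of $x_1,x_2$, so we may invert $x_1-x_2$ in it. There, (U2)
and (U4) show that $\psi-p'$ interchanges $X_1$ and $X_2$ and has square $S'$. Hence,
$\varphi\coloneqq(\psi-p')h(X_1,X_2)$ interchanges $X_1$ and $X_2$ and has square $\kappa S'=S$. Writing $p$ for
$p(X_1,X_2)$, we get
\[
T^+T^-\equiv(\varphi+p+z)(\varphi+p)=S+\varphi\big(p(X_1,X_2)+p(X_2,X_1)+z\big)+p(p+z)=1.
\]
So $\Theta\in E$. But $x_1-y_1$ acts injectively on $E$ by \eqref{basis}, and it kills $\Theta$. Hence,
$\Theta=0$.
\end{proof}

\begin{lem}
The Reidemeister III relation \textup{(A7)} holds.
\end{lem}

\begin{proof}
For signs $a,b,c$, let $\Theta_{abc}\coloneqq T_1^aT_2^bT_1^c-T_2^cT_1^bT_2^a$, and put
$\Theta\coloneqq\Theta_{+++}$. Relations (A1), (A3) and (A6) imply
\begin{equation}\label{tangle}
e_1T_2^bT_1^b=T_2^bT_1^be_2,\qquad e_2T_1^bT_2^b=T_1^bT_2^be_1,\qquad T_1^-e_2T_1^+=T_2^+e_1T_2^-.
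\end{equation}
We claim that $\Theta X_1=X_3\Theta$ and $\Theta X_3=X_1\Theta$. In case (B), (A4) and (A6) give
\[
\Theta X_1-X_3\Theta=T_2e_1T_2-T_1e_2T_1+e_2T_1T_2-T_1T_2e_1,
\]
which is zero by \eqref{tangle}. The other identity is its mirror image. In case (K), (A2) and \eqref{tangle}
give $\Theta_{+++}=\Theta_{-++}=\Theta_{--+}=\Theta_{---}$. Also (A4) gives $\Theta_{---}X_1=X_3\Theta_{-++}$ and
$\Theta_{+++}X_3=X_1\Theta_{--+}$. This proves the claim.

By (L1), the only component of $\Theta$ which can be non-zero is that of the shape with three crossings. By
\eqref{sigma2} and (U5) or (U5$'$), this shape has the same coefficient $h(x_1,x_2)h(x_1,x_3)h(x_2,x_3)$ in both
terms of $\Theta$. So this component vanishes too by (L2), and $\Theta=0$.
\end{proof}

This completes the proof of Theorem~\ref{functor}.

\section{Brauer and Kauffman to iquantum}

\begin{lem}\label{centre}
The image of $Z$ is dense in $\hZ$. If $V$ is an indecomposable object of a Brauer or Kauffman categorification,
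there is a continuous homomorphism $\omega\colon\hZ\to Z_V$ such that $\omega(\Psi(c))=c_V$ for all $c\in Z$.
\end{lem}

\begin{proof}
By Lemmas~\ref{chars} and \ref{bubbles}, a continuous homomorphism from $\hZ$ to $\kk$ or to
$\kk[\epsilon]/(\epsilon^2)$ is determined by its restriction to $Z$. So the image of $Z$ in the quotient of $\hZ$ by
any open ideal separates points and tangent vectors. Such a quotient is a finite product of finite-dimensional local
algebras, so the image is all of it.

By Lemmas~\ref{grass} and \ref{chars}, there is $\omega$ with $\omega(W)=W_V$ or $\omega(\Omega)=\Omega_V$. Expand the
identities of Lemma~\ref{bubbles} at $v=\infty$, and in case (K) also at $v=0$. This shows that $\omega(\Psi(c))=c_V$
for $c=t$ and for all dotted bubbles $c$. These generate $Z$.
\end{proof}

Fix $m$ and $n$, and let $A$ be a local quotient of $\hZ_\lambda$ by an open ideal. Put
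\[
L\coloneqq\Hom_\A(B^{\otimes n},B^{\otimes m})\otimes_ZA.
\]
This is a module over the ring $\mathcal O$ of polynomials in the boundary dots, meaning Laurent polynomials in case
(K). It is finitely generated by Lemma~\ref{straight}. The maximal ideals of $\mathcal O$ are the ideals
$\m_{\bi\bj}$ given by the colourings $(\bi,\bj)$ of the boundary. Let $\hH_A(\bj,\bi)$ be the quotient of
\eqref{basis} obtained by replacing $\hZ_\lambda$ with $A$.

\begin{lem}\label{iso}
The functor $\Psi$ induces an isomorphism from the $\m_{\bi\bj}$-adic completion of $L$ to $\hH_A(\bj,\bi)$.
\end{lem}

\begin{proof}
Filter both sides by the number of crossings. The map is filtered and $\mathcal O$-linear. By Lemma~\ref{straight},
$\operatorname{gr}L$ is a quotient of a direct sum, over the shapes $D$, of polynomial or Laurent polynomial rings over
$A$ with one variable for each string. Completion is exact. It kills the summands for which $D$ is incompatible with
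$(\bi,\bj)$, and turns the others into power series rings. So we have maps
\[
\bigoplus_{D\text{ compatible}}A[[\xi_{(1)},\dots,\xi_{(l)}]]\,D\twoheadrightarrow
\operatorname{gr}\widehat L\longrightarrow\operatorname{gr}\hH_A(\bj,\bi).
\]
Modulo diagrams with fewer crossings, $\Psi(D)$ is $D$ decorated with a factor $h$ at each crossing and a factor
$\Delta$ or $\nabla$ at each cap or cup. By \eqref{d}, these combine to a unit of the power series ring. So the composite
is an isomorphism. Hence, so is the second map.
\end{proof}

\begin{theo}\label{extend}
The functor $\Psi$ has dense image. The action of $\A$ on any Brauer or Kauffman categorification extends uniquely along
$\Psi$ to a continuous action of $\hA$.
\end{theo}

\begin{proof}
The kernels of the maps from $\Hom_{\hA}(B^{\otimes n},B^{\otimes m})$ to finite direct sums of spaces
$\hH_A(\bj,\bi)/\m_{\bi\bj}^N\hH_A(\bj,\bi)$ form a base of neighbourhoods of $0$. So density follows from
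Lemmas~\ref{centre} and \ref{iso} and the Chinese remainder theorem.

Let $V$ be indecomposable, and take $A\coloneqq\omega(\hZ)$ for $\omega$ as in Lemma~\ref{centre}. Evaluation on $V$
factors through an $\mathcal O$-linear map $L\to\Hom(B^nV,B^mV)$. Its target is finite-dimensional, so it factors through
a finite direct sum of quotients $L/\m_{\bi\bj}^NL$. By Lemma~\ref{iso}, evaluation therefore extends to a linear map
$\theta\mapsto\theta_V$ on $\Hom_{\hA}(B^{\otimes n},B^{\otimes m})$ with open kernel. The same then holds for arbitrary
$V$, by taking direct sums. The extension is unique by density.

It remains to see that $\theta_V$ is natural in $V$ and compatible with composition and tensor product. Each of these
identities involves finitely many objects, holds for morphisms in the image of $\Psi$, and is continuous in each morphism
involved. So it holds in general.
\end{proof}

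\begin{proof}[Proof of Theorems~\ref{A} and \ref{B}]
By Theorems~\ref{functor} and \ref{extend}, restriction along $\Psi$ identifies the continuous actions of $\hA$ on a
locally finite Karoubian category with the actions of $\A$ on it. By Lemma~\ref{cont}, the former are the nilpotent
iquantum categorifications in case (B), and the even nilpotent ones in case (K). Finally, on $B_i$, the dot
$\Xi=\xi_i(X)$ is nilpotent. So $B_i$ is the generalized $i$-eigenspace of $X$.
\end{proof}

\section{Cyclotomic quotients}

Let $\chi\colon Z\to\kk$ be an algebra homomorphism, and let $f(x)=\prod_{i\in I}(x-i)^{m_i}$ be a polynomial. The
\emph{cyclotomic quotient} $\catC(\chi,f)$ is the quotient of $\A$ by the left tensor ideal generated by $f(X)$ and
$\ker\chi$. For $\lambda\in\Lambda$, let $\catC^\imath(\lambda,f)$ be the quotient of the category with objects
$B_\bi\one_\lambda$ by the left tensor ideal generated by the bubbles of positive degree in $Z_\lambda$ and the
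endomorphisms $\Xi^{m_i}$ of $B_i\one_\lambda$. These relations are homogeneous, so $\catC^\imath(\lambda,f)$ is graded.

\begin{lem}\label{fd}
The morphism spaces of $\catC(\chi,f)$ are finite-dimensional.
\end{lem}

\begin{proof}
They are finitely generated modules over the boundary dots, so it suffices to show that every dot is algebraic. The
rightmost dot is. Proceeding leftwards, suppose that $g(X_2)=0$ for a non-zero polynomial $g$, and consider the next dot
$X_1$. Modulo the morphisms of $\End_\A(B^{\otimes2})$ which factor through $\one$, the elements $X_1,X_2,T^+$ satisfy the
relations of a cyclotomic Hecke algebra of rank two, degenerate in case (B). That algebra is finite-dimensional. So some
non-zero polynomial $g_1(X_1)$ is a sum of morphisms which factor through $\one$ in this way. By Lemma~\ref{straight}, each
of them is a sum of morphisms ending in a dotted cup, and a dotted cup is killed by $g(\bar X_1)$. Hence,
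$g(\bar X_1)g_1(X_1)=0$.
\end{proof}

\begin{theo}\label{cyc}
If $\catC(\chi,f)\ne0$, there is a unique $\lambda\in\Lambda$ such that $\chi$ is the composite of $\Psi$ with the
augmentation of $\hZ_\lambda$. The functor $\Psi$ induces isomorphisms
\[
\Hom_{\catC(\chi,f)}(B^{\otimes n},B^{\otimes m})\cong
\bigoplus_{\bi\in I^m,\,\bj\in I^n}\Hom_{\catC^\imath(\lambda,f)}(B_\bj\one_\lambda,B_\bi\one_\lambda)
\]
compatible with composition. In particular, $\catC(\chi,f)$ is graded, and the two categories have equivalent additive
Karoubi envelopes.
\end{theo}

\begin{proof}
By Lemma~\ref{fd}, the additive Karoubi envelope of $\catC(\chi,f)$ is a categorification. Its generating object $V$ has
$\End(V)=\kk$. So Lemma~\ref{centre} provides $\lambda$, and Theorem~\ref{extend} provides a continuous surjective evaluation
map from $\Hom_{\hA}(B^{\otimes n},B^{\otimes m})$ to the left-hand side.

Let $J$ be the closed subspace generated by the components with rightmost iweight other than $\lambda$, together with the
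ideal defining $\catC^\imath(\lambda,f)$. On $B_i$, the morphism $f(X)$ is a unit times $\Xi^{m_i}$. So evaluation kills $J$,
and $\Psi$ maps the ideal defining $\catC(\chi,f)$ into $J$. Conversely, the kernel of evaluation is open. By density, each of
its elements is a limit of elements $\Psi(\theta)$ with $\theta_V=0$, and these lie in $J$. So the kernel is $J$.

The quotient by $J$ is the product, over all $\bi$, $\bj$ and all degrees, of the homogeneous components of the spaces on the
right-hand side. It is finite-dimensional, so the product is a direct sum.
\end{proof}

In case (K), take $t_0\in\kk^\times$ and $f=x-t_0$, and let $\chi$ be given by $t\mapsto t_0$ and
$b(u^n)\mapsto\big(1+(t_0-t_0^{-1})/z\big)t_0^n$. Then $\catC(\chi,f)$ is the Kauffman skein category, whose endomorphism
algebras are the Birman--Murakami--Wenzl algebras. Admissible parameters of higher level give the cyclotomic
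Birman--Murakami--Wenzl algebras; see \cite{GRS1}. This completes the proof of Theorem~\ref{C}.

\begin{rem}\label{fail}
Theorem~\ref{B} does not extend to characteristic 2 with an iquantum dot on $B_1$ of the form
$\Xi=c_1(X-1)+c_2(X-1)^2+\cdots$, where $c_r\in\kk$ and $c_1\ne0$. To see this, take the cyclotomic Kauffman category with
$f=(x-1)^3$ and admissible parameters, and let $V$ be its generating object. By the cyclotomic basis theorem of \cite{GRS1},
which holds over any integral domain, $\End(B_1V)=\kk[X]/(X-1)^3$. Relation (U1) would require $\Xi$ to be its own mate for some
self-adjunction of $B_1$. Any two self-adjunctions differ by an automorphism of $B_1$, and $\End(B_1V)$ is commutative. So the
mate of $\Xi(X)$ acts on $B_1V$ as $\Xi(X^{-1})$. But $\Xi(X^{-1})-\Xi(X)=c_1(X-1)^2\neq0$ there.
\end{rem}

\end{document}
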